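# Survival probability of a run-and-tumble particle with arbitrary run times: exact law and universal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A run-and-tumble particle that starts on an absorbing plane and tumbles at a constant rate has a survival probability $S(t)$ that depends neither on the dimension $d$ nor on the speed distribution. We solve this problem for arbitrary run-time statistics. The first-passage time is distributed as the duration of a knockout tournament between independent runs, played on a critical binary tree. If the tumbling rate varies between two values, $S(t)$ lies at all times between the two constant-rate curves. If the rate is monotone in the age of the run, $S(t)$ lies at all times between two explicit universal curves, which merge for exponential runs. For mixtures of exponentials, including power laws, we find the optimal range of the Laplace transform of $S(t)$. Finally, we prove that exact universality holds only for exponential run times.

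---

The time a random motion needs to reach a boundary controls reaction rates, search efficiencies and the occurrence of records [1,2]. Its distribution usually depends on every detail of the motion. A famous exception is the Sparre Andersen (SA) theorem [3]: a random walk with symmetric, continuous jumps stays positive for $n$ steps with probability $q_n=\binom{2n}{n}2^{-2n}$, whatever the jump distribution.

Active matter offers a continuous-time counterpart. A run-and-tumble particle (RTP) moves along straight runs and draws a new direction and speed at each tumble [4]. Let $S(t)$ be the probability that its $x$-component, started at $0$, has not become negative by time $t$. For a constant tumbling rate $\gamma$, Mori, Le Doussal, Majumdar and Schehr [5] found

$$S(t)=\mathcal S(\gamma t),\qquad \mathcal S(y)=\tfrac12e^{-y/2}\left[I_0(y/2)+I_1(y/2)\right],\tag{1}$$

in every dimension $d$ and for every speed distribution $W(v)$. Their approach has been extended to tumbles of finite duration and to the time of the maximum [6], and to drifts and arbitrary starting points [7].

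These finite-time results need exponential run times, whereas bacteria [8] and Lévy walkers [9] can have very different run-time densities $p(\tau)$. The obstacle is the last, unfinished run, which is then no longer equivalent to the others. Exact results for general $p(\tau)$ concern quantities built from complete runs, such as wait-then-jump walks [6,10] and excursion costs [11]. Ignoring the last run, or requiring it to point away from the wall, determines $S(t)$ within a factor of two (see [12] for bounds of this type). That fixes the late-time exponents proposed in [5,6]. The finite-time problem was left open in [5].

In this Letter we solve it, and determine how much of the universality remains. The runs are independent and identically distributed. A run lasts a time $\tau$ and has $x$-velocity $\pm a$, where $a>0$ and the sign is fair and independent of $(\tau,a)$. For an isotropic RTP, $a=v|\Omega_x|$, with $v$ drawn from $W(v)$ and $\Omega$ a uniform unit vector. We assume only that $\tau$ has a density given $a$. We write $\Psi(u)=\Pr(\tau>u)$, and $h(u)=p(u)/\Psi(u)$ for the tumbling rate at age $u$. A tilde denotes a Laplace transform, with $s>0$. Our results are the following.

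*(i) Exact law.* Build a random tree whose root is, with probability $1/2$ each, either a leaf or the parent of two independent copies of the tree. It has $n$ leaves with probability $f_n=q_{n-1}-q_n$, where $f(z)=\sum_nf_nz^n=1-\sqrt{1-z}$. Put on each leaf an independent "player" $(\tau_i,a_i)$ of age $0$. Play a knockout tournament on the tree, one duel at a time, in a fixed order. During a duel, players $i$ and $j$ age at the rates

$$\alpha_i=\frac{a_j}{a_i+a_j},\qquad \alpha_j=\frac{a_i}{a_i+a_j},\tag{2}$$

while all other ages are frozen. The first whose age reaches its lifetime $\tau$ is eliminated, and the winner keeps its age. Then **the first-passage time $t_{\rm f}$ of the RTP has the same law as the total duration $\Theta$ of the tournament.** Writing $\Theta_n$ for the duration given $n$ players, with $\Theta_1=0$,

$$S(t)=\sum_{n\ge2}f_n\Pr(\Theta_n>t).\tag{3}$$

There is also a closed formula,

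$$\tilde S(s)=\frac{\sqrt{1-\tilde p(s)}}{2s}+\frac1\pi\int_0^\infty\frac{dk}{k}\,\frac{g(k)\sin\vartheta(k)}{\sqrt{1-\phi(k)}},\tag{4}$$

where

$$\phi(k)=\langle e^{-s\tau}\cos ka\tau\rangle,\qquad g(k)=\Big\langle\int_0^\tau du\,e^{-su}\cos kau\Big\rangle,\qquad \vartheta(k)=\frac1{2\pi}\int_0^\infty\frac{dy}{y}\ln\frac{1-\phi(k+y)}{1-\phi(k-y)}.$$

*(ii) Bounded rates.* Let the tumbling rate depend in any way on the age of the run and on $a$, but stay in $[\gamma_-,\gamma_+]$. Then for all $t$,

$$\mathcal S(\gamma_+t)\le S(t)\le\mathcal S(\gamma_-t).\tag{5}$$

Both bounds are optimal, and Eq. (1) is the case $\gamma_-=\gamma_+$.

In the remaining results, $\tau$ is independent of $a$.

*(iii) Monotone rates.* For all $t$, $d$ and $W$,

$$\begin{aligned}S_{\rm seq}(t)\le S(t)\le S_{\rm par}(t)&\quad\text{if $h$ is nondecreasing},\\ S_{\rm par}(t)\le S(t)\le S_{\rm seq}(t)&\quad\text{if $h$ is nonincreasing}.\end{aligned}\tag{6}$$

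The two bounding curves depend only on $p(\tau)$:

$$\tilde S_{\rm seq}(s)=\frac1s\,\frac{\sqrt{1-\tilde p(s)}}{1+\sqrt{1-\tilde p(s)}},\qquad \tilde S_{\rm par}(s)=\frac1{2s}-\frac1{4s}\int_0^\infty\frac{dL\;p(L)\Psi(L)\,e^{-2sL}}{\big[1-\int_0^Lp(\tau)e^{-s\tau}d\tau\big]^{3/2}}.\tag{7}$$

For exponential runs both reduce to Eq. (1). The bound $S_{\rm seq}$ is optimal in every dimension, being the limit of $S(t)$ for very broad speed distributions. Equation (6) covers all gamma and Weibull laws, the half-Gaussian law, and the power laws $\Psi(u)=(1+u)^{-\mu}$ with $\mu>0$.

*(iv) Mixtures of exponentials.* Suppose that $p(\tau)=\int w(d\gamma)\,\gamma e^{-\gamma\tau}$ for a probability measure $w$, as for these power laws and for stretched exponentials. Let $S_{1d}$ be the survival probability in $d=1$ at constant speed. Then for all $s$, $d$ and $W$,

$$\tilde S_{1d}(s)\le\tilde S(s)\le\tilde S_{\rm seq}(s),\tag{8}$$

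and neither bound can be improved. The first inequality is strict unless $p$ is exponential or $a$ is deterministic. In this sense, extra dimensions and speed fluctuations always delay absorption.

*(v) Converse of Eq. (1).* In any fixed dimension, $S(t)$ is independent of $W$ for all $t$ **if and only if** $p(\tau)$ is exponential.

Several ingredients are classical. The path decomposition below is a form of the Wiener–Hopf factorization, and Eq. (4) follows from the Spitzer–Baxter identity [13]. Critical binary trees are known to describe the nesting of local extrema in random-walk excursions [14]; the tree used here is different, with one leaf per run. Duels between exponential players appear in the gladiator game [15]. The extremality of serving jobs one by one, or all at once, under monotone hazard rates is due to Righter and Shanthikumar [16], and we reprove the case we need. To our knowledge, the representation (3) and the results (ii)–(v) for the RTP are new.

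To derive Eq. (3), let $X_n$ be the $x$-coordinate after $n$ complete runs, and $\sigma$ the first $n$ with $X_n<0$. Set $T=\tau_1+\dots+\tau_\sigma$, and let $H=-X_\sigma$ be the overshoot. The crossing run has speed $a_\sigma$ along $x$, so

$$t_{\rm f}=T-H/a_\sigma.\tag{9}$$

We summarize this first descent by $\xi=(\sigma,T,H,a_\sigma)$. For two summaries, define $\xi'\circ\xi''=(\sigma'+\sigma'',\,T'+T'',\,|H'-H''|,\,a)$, where $a$ is the speed in the summary with the larger overshoot. Ties have probability zero, since run lengths have densities. We claim that, with $\xi'$ and $\xi''$ independent copies of $\xi$,

$$\xi\overset{\rm law}{=}\begin{cases}(1,\tau,a\tau,a)&\text{with probability }1/2,\\ \xi'\circ\xi''&\text{with probability }1/2.\end{cases}\tag{10}$$

The first line is the event that the first run points into the wall. For the second, consider the event that $\sigma=n\ge2$ and that the smallest of $X_1,\dots,X_{n-1}$ is $X_k$. Cut the trajectory after run $k$.

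- Take the first $k$ runs in reverse order and flip their signs. They visit the points $X_{k-j}-X_k$, which are positive for $j<k$, and end at $-X_k$. They thus form a first descent with $H'=X_k$.
- The other runs visit the points $X_{k+j}-X_k$. They form a first descent with $H''=X_k-X_n>H'$, and they contain the crossing run.

The two blocks are independent, and reversal and flipping preserve their law. The event is therefore exactly $\{\sigma'=k,\ \sigma''=n-k,\ H''>H'\}$, and on it $\xi=\xi'\circ\xi''$. Sum over $k$. Since $\circ$ is symmetric, dropping the condition $H''>H'$ produces a factor $1/2$, which proves Eq. (10). Any further label carried by the crossing run is transmitted in the same way as its speed.

Equation (10) determines the law of $\xi$ on $\{\sigma=n\}$ by induction on $n$. The tournament obeys the same recursion. Indeed, Eq. (2) gives $a_i\alpha_i=a_j\alpha_j$, so both players lose remaining length $a(\tau-u)$ at the same rate, and the winner keeps the difference. Hence $\xi$ has the joint law of the number of players, their total lifetime, and the remaining length and speed of the champion. Because $\alpha_i+\alpha_j=1$, the duration $\Theta$ is the sum of the final ages. All losers have used up their lifetimes, and the champion has a time $H/a$ left. Thus $\Theta=T-H/a$, and comparison with Eq. (9) proves Eq. (3).

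The origin of universality is now transparent. Given the tree, the speeds and the past, a duel between players of current ages $u_i$ and $u_j$ ends at the rate

$$\alpha_i\,h(u_i|a_i)+\alpha_j\,h(u_j|a_j),\tag{11}$$

where $h(u|a)$ is the tumbling rate given $a$. This is a convex combination of tumbling rates. If $h\equiv\gamma$, the speeds drop out, and $\Theta_n$ is a sum of $n-1$ independent exponential times. With $z=\gamma/(\gamma+s)$, Eq. (3) then gives

$$\tilde S=\frac{1-f(z)/z}{s}=\frac1\gamma\left[\sqrt{\frac{\gamma+s}{s}}-1\right],$$

which is the transform of Eq. (1). In general, the integrals $E_1,\dots,E_{n-1}$ of the rate (11) over the successive duels are independent unit exponentials. If $\gamma_-\le h\le\gamma_+$, then

$$\frac1{\gamma_+}\sum_iE_i\le\Theta_n\le\frac1{\gamma_-}\sum_iE_i,$$

and Eq. (5) follows.

For non-exponential runs, the speeds matter only through the way in which time is shared among the players. The curves in Eq. (7) correspond to ageing the players one after another, or all at the same rate. The proofs of Eq. (4) and of (iii)–(v) are given in the Supplemental Material. We also show there that if $h(u)=h_0+h_1u+o(u)$, then

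$$S(t)-S_{\rm seq}(t)=\frac{h_1}{8}\Big\langle\frac{aa'}{(a+a')^2}\Big\rangle\,t^2+o(t^2),\tag{12}$$

where $a'$ is an independent copy of $a$. At constant speed, the average equals $1/4$ in $d=1$ and $\ln2-1/2$ in $d=3$. The dimension is therefore already visible at order $t^2$.

As an application, consider the number $N(t)$ of lower records of the $x$-component. As in [5], these are counted among the origin, the tumbling points and the final position. The process starts afresh at the end of each record-breaking run, so for $k\ge1$,

$$\Pr[N(t)>k]=\Pr\big[T^{(1)}+\dots+T^{(k-1)}+t_{\rm f}\le t\big].\tag{13}$$

The terms are independent, and each $T^{(i)}$ is a copy of $T$. By Eq. (10), $T$ is a sum of $\sigma$ independent run times, so $\langle e^{-sT}\rangle=f(\tilde p(s))$ is universal. Summing over $k$ gives

$$\int_0^\infty dt\,e^{-st}\langle N(t)\rangle=\frac1s\left[1+\frac{1-s\tilde S(s)}{\sqrt{1-\tilde p(s)}}\right].\tag{14}$$

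Through Eq. (13), the bounds (5) and (6) carry over to the full distribution of $N(t)$. For instance, under (ii), $N(t)$ lies stochastically between the universal record numbers of [5] for the rates $\gamma_-$ and $\gamma_+$.

In summary, the first passage of an RTP with arbitrary run times is equivalent to a tournament. The universal law (1) belongs to exponential runs alone, and it is the equality case of universal finite-time inequalities. We do not claim that $S_{\rm par}$ is optimal, nor that the lower bound in Eq. (8) holds pointwise in time. The optimal replacement for $S_{\rm par}$ remains to be found, as does an extension to correlated run directions.

---

# Supplemental Material

## I. Derivation of the formula in Eq. (4)

We use the Spitzer–Baxter identities [13]. For a random walk with symmetric continuous steps and $0<r<1$,

$$\sum_{n\ge0}r^n\langle e^{ikX_n};X_1,\dots,X_n>0\rangle=\exp\sum_{n\ge1}\frac{r^n}{2n}\langle e^{ik|X_n|}\rangle=\frac1{1-\langle r^\sigma e^{ikH}\rangle}.\tag{S1}$$

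Separating the complete runs from the unfinished one gives $\tilde S(s)=(\mathcal U*\mathcal G)\big((0,\infty)\big)$, where

$$\mathcal U(dx)=\sum_{n\ge0}\langle e^{-sT_n};X_1,\dots,X_n>0,\ X_n\in dx\rangle,\qquad \mathcal G(dx)=\int_0^\infty du\,e^{-su}\Pr(\tau>u,\ \pm au\in dx),$$

and $T_n=\tau_1+\dots+\tau_n$. The measure $\mathcal G$ has no atoms. Its Fourier transform is $g(k)$ and its mass is $(1-\tilde p)/s$.

Apply Eq. (S1) with $r=\tilde p(s)$ to the step law reweighted by $e^{-s\tau}/\tilde p(s)$. This gives $\ln\hat{\mathcal U}(k)=\frac12\int\Lambda(dx)e^{ikx}$, with the finite measure

$$\Lambda(dx)=\sum_{n\ge1}\frac1n\langle e^{-sT_n};|X_n|\in dx\rangle.$$

Since $\int\Lambda(dx)\cos kx=-\ln[1-\phi(k)]$, the modulus of $\hat{\mathcal U}$ is $(1-\phi)^{-1/2}$. Moreover,

$$\ln\frac{1-\phi(k+y)}{1-\phi(k-y)}=2\int\Lambda(dx)\sin kx\,\sin yx.$$

The truncated integrals of $\sin(yx)/y$ over $y$ are uniformly bounded and tend to $\pi/2$. By dominated convergence, the phase $\frac12\int\Lambda(dx)\sin kx$ equals $\vartheta(k)$.

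For a finite measure without an atom at $0$, the mass of $(0,\infty)$ is half the total mass plus $\pi^{-1}\int_0^\infty dk\,k^{-1}$ of the imaginary part of its Fourier transform [17]. Applied to $\mathcal U*\mathcal G$, whose mass is $\sqrt{1-\tilde p}/s$, this is Eq. (4). The integrals over $k$ and $y$ are improper integrals.

## II. Derivation of the universal bounds in Eq. (6)

Define

$$\Theta_n^{\rm seq}=T_{n-1},\qquad\Theta_n^{\rm par}=T_n-\tau_{(n)}+\tau_{(n-1)},$$

where $\tau_{(n)}$ and $\tau_{(n-1)}$ are the largest and second largest of $n$ lifetimes. Let $S_{\rm seq}$ and $S_{\rm par}$ be given by Eq. (3) with these durations.

The first formula in Eq. (7) is $[1-f(\tilde p)/\tilde p]/s$. For the second, condition on $\tau_{(n-1)}=L$:

$$\langle e^{-s\Theta_n^{\rm par}}\rangle=n(n-1)\int_0^\infty dL\,p(L)\Psi(L)e^{-2sL}\Big[\int_0^Lp(\tau)e^{-s\tau}d\tau\Big]^{n-2}.$$

Then sum over $n$, using $f_1=1/2$ and $f''(z)=\frac14(1-z)^{-3/2}$.

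Given the tree and the speeds, the tournament is a *schedule*. By this we mean that, between two eliminations, the live players age at constant rates $\alpha_j\ge0$, with $\sum_j\alpha_j=1$, determined by the past. We prove that for every schedule and nondecreasing $h$,

$$\Pr(\Theta_n^{\rm par}\le t)\le\Pr(\Theta_n\le t)\le\Pr(\Theta_n^{\rm seq}\le t),\tag{S2}$$

and that the inequalities are reversed for nonincreasing $h$. This implies Eq. (6).

We may assume that $h$ is continuous and bounded. Indeed, the monotone rates $1/M+M\int_u^{u+1/M}\min(h,M)$ give densities converging to $p$ in $L^1$ as $M\to\infty$, and the probabilities in Eq. (S2) converge with them.

**A comparison criterion.** Suppose that $k$ players are alive, with ages $u=(u_1,\dots,u_k)$, and let $c>|u|=\sum_iu_i$. Let $U_k(u,c)$ be the weight, under $\prod_ip(\tau_i)\mathbf 1(\tau_i>u_i)\,d\tau_i$, of the event that their final ages sum to at most $c$. Thus $U_1=\Psi(u)\mathbf 1(u\le c)$ and $U_n(0,t)=\Pr(\Theta_n\le t)$.

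Write $u^{(j)}$ for $u$ with entry $j$ removed. Conditioning on the next elimination gives, with $w=u+\alpha\ell$,

$$U_k(u,c)=\sum_j\alpha_j\int_0^{c-|u|}d\ell\;p(w_j)\,U_{k-1}(w^{(j)},c-w_j).\tag{S3}$$

Let $V_k$ be trial functions with $V_1=U_1$. For $k\ge2$, we require them to be continuous, piecewise $C^1$ along such lines, and zero at $|u|=c$. Set

$$\Delta_j(u,c)=\partial_{u_j}V_k(u,c)+p(u_j)V_{k-1}(u^{(j)},c-u_j).$$

Integrating $dV_k(w,c)/d\ell$ shows that $V_k$ obeys Eq. (S3) with the extra term $-\sum_j\alpha_j\int d\ell\,\Delta_j(w,c)$. By induction on $k$, if $\Delta_j\le0$ always, then $U_k\le V_k$ for every schedule. If $\Delta_j\ge0$ always, then $U_k\ge V_k$.

**Sequential bound.** Let $m$ be a youngest player, and let $V_k$ be the weight of the event $u_m+\sum_{i\ne m}\tau_i\le c$. Then $V_n(0,t)=\Pr(\Theta_n^{\rm seq}\le t)$. Along a line, the order of the ages changes finitely many times and $V_k$ is continuous. We can therefore work on pieces where $m$ and the second youngest player $m'$ are fixed.

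For $j\ne m$, the age $u_j$ enters only as a lower limit of integration, so $\Delta_j=0$. For $j=m$, put $y=c-u_m-\sum_{i\ne m,m'}\tau_i$, and let $[\![\cdot]\!]$ denote integration over these $\tau_i>u_i$ with weight $\prod p(\tau_i)$. Then

$$V_k=\Psi(u_m)\,[\![\,(\Psi(u_{m'})-\Psi(y))\,\mathbf 1(y>u_{m'})\,]\!],\qquad V_{k-1}(u^{(m)},c-u_m)=\Psi(u_{m'})\,[\![\,\mathbf 1(y>u_{m'})\,]\!].$$

Differentiating gives

$$\Delta_m=\Psi(u_m)\,[\![\,\Psi(y)\,(h(u_m)-h(y))\,\mathbf 1(y>u_{m'})\,]\!].\tag{S4}$$

Here $y>u_{m'}\ge u_m$. Hence $\Delta_m\le0$ for nondecreasing $h$, and $\Delta_m\ge0$ for nonincreasing $h$.

**Parallel bound.** Let $I$ be the player with the longest lifetime, and let $V_k$ be the weight of the event

$$\sum_{i\ne I}\tau_i+\max\big(u_I,\max_{i\ne I}\tau_i\big)\le c.$$

Then $V_n(0,t)=\Pr(\Theta_n^{\rm par}\le t)$. Fix $j$, and let $J$ be the longest-lived player other than $j$. Put

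$$x=u_j,\qquad M=\max\big(u_J,\max_{i\ne j,J}\tau_i\big),\qquad c'=c-\sum_{i\ne j,J}\tau_i,\qquad y=c'-x.$$

Now let $[\![\cdot]\!]$ denote the sum over $J$ and the weighted integral over the lifetimes with $i\ne j,J$. We have $V_{k-1}(u^{(j)},c-x)=[\![\Psi(M)\mathbf 1(y>M)]\!]$.

In $V_k$, the remaining integral runs over $\tau_j>x$ and $\tau_J>M$. It describes two players of ages $x$ and $M$, of whom the younger ages until they are level, after which both age equally. Neither is eliminated before their total age reaches $c'$ exactly when $\tau_j>x'$ and $\tau_J>c'-x'$, where $x'$ is the point of $[x,c'-M]$ closest to $c'/2$. Hence

$$V_k=[\![\,\big(\Psi(x)\Psi(M)-\Psi(x')\Psi(c'-x')\big)\,\mathbf 1(y>M)\,]\!].$$

The integrand vanishes at $y=M$. The point $x'$ depends on $x$ only when $y<x$, and then $x'=x$. Therefore

$$\Delta_j=\Psi(x)\,[\![\,\Psi(y)\,(h(x)-h(y))\,\mathbf 1(M<y<x)\,]\!].\tag{S5}$$

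These derivatives are continuous for $|u|<c$, so $V_k$ is $C^1$ there. The sign of Eq. (S5) is opposite to that of Eq. (S4), which completes the proof of Eq. (S2). For constant $h$ both expressions vanish, and $S_{\rm seq}=S=S_{\rm par}$.

**Optimality of $S_{\rm seq}$.** Take $\ln v$ uniform on $[0,K]$ and let $K\to\infty$. For fixed $n$, the ratio of the two largest $a_i$ diverges in probability. The fastest player then wins with probability tending to one. Its final age is at most the total length of the other runs divided by its own speed, and so tends to zero. Thus $\Theta_n\to T_{n-1}$ in law. Dominated convergence in Eq. (3) gives $S(t)\to S_{\rm seq}(t)$ in any dimension.

## III. Optimal bounds for mixtures of exponentials

A mixture of exponentials has a nonincreasing rate $h$, so the upper bound in Eq. (8) and its optimality follow from Sec. II. We prove the lower bound. The idea is that random speeds favor the shorter-lived player of a duel, and that this effect can be absorbed in a change of the mixture.

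**An equation for the champion.** Label each player by its rate $\gamma$, drawn from $w$. Write $\rho=\gamma+s$ and $\nu=\rho/a$, and let $\mu(da)$ be the law of $a$. Define

$$m(d\gamma,da)=\langle e^{-sT};\ \text{the champion's label is in }(d\gamma,da)\rangle.$$

Its total mass is $1-\sqrt{1-\tilde p}$. Given its label, the champion's remaining lifetime is exponential with rate $\gamma$ and independent of $\Theta$. Under the weight $e^{-sT}$, its remaining length is therefore exponential with rate $\nu$. For the same reason,

$$1-s\tilde S=\langle e^{-s\Theta}\rangle=\int m(d\gamma,da)\,\frac\rho\gamma.\tag{S6}$$

With $z(d\gamma)=(\gamma/\rho)\,w(d\gamma)$, Eq. (10) becomes

$$m(d\gamma,da)=\tfrac12z(d\gamma)\mu(da)+m(d\gamma,da)\int m(d\gamma',da')\frac{\nu'}{\nu+\nu'}.\tag{S7}$$

This is a version of Chandrasekhar's $H$-equation [18]. Equivalently,

$$m(d\gamma,da)=\frac{z(d\gamma)\mu(da)}{2F(\rho/a)},\qquad F(\lambda)=\sqrt{1-\tilde p}+\int m(d\gamma',da')\frac{\lambda}{\lambda+\nu'}.\tag{S8}$$

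**An inequality for $F$.** For $\lambda>0$ and $A,B>1$,

$$(A+B)\,F(\lambda A)F(\lambda B)<(1+AB)\,F(\lambda)F(\lambda AB).\tag{S9}$$

To see this, note that $F$ is a positive mixture of functions $\lambda/(\lambda+\kappa)$ with $\kappa\ge0$. By rescaling, take $\lambda=1$. Put $Q=AB$ and $y=1/(A+B)$. After symmetrization, the left side of Eq. (S9) is a positive mixture over $(\kappa,\kappa')$ of

$$\frac Q2\,\frac{2by+\kappa+\kappa'}{(cy+\kappa)(c'y+\kappa')},\qquad b=Q+\kappa\kappa',\quad c=Q+\kappa^2,\quad c'=Q+\kappa'^2.$$

The right side is the same mixture with the same $Q$ and with the smaller value $y=1/(1+AB)$. The $y$-derivative of the last fraction has numerator

$$-2cc'y\,(by+\kappa+\kappa')-b(\kappa^2+\kappa'^2)<0,$$

which proves Eq. (S9).

**Random speeds favor the larger rate.** Let $\bar m(d\gamma)$ be the marginal of $m$. Let $\Pi(\gamma,\gamma')$ be the average of $\nu'/(\nu+\nu')$ over the conditional laws of $a$ and $a'$ under $m$. For deterministic $a$, it would equal $K(\gamma,\gamma')=\rho'/(\rho+\rho')$. By Eq. (S8), $\Pi-K$ is a positive multiple of

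$$\iint\frac{\mu(da)\mu(da')\,(a-a')}{(\rho'a+\rho a')\,F(\rho/a)F(\rho'/a')}.$$

Take $\gamma>\gamma'$, and pair each point with $a>a'$ with its mirror image. With $\lambda=\rho'/a$, $A=\rho/\rho'$ and $B=a/a'$, the pair contributes a positive multiple of

$$\frac1{(A+B)F(\lambda A)F(\lambda B)}-\frac1{(1+AB)F(\lambda)F(\lambda AB)},$$

which is positive by Eq. (S9). Hence $\Pi\ge K$ for $\gamma>\gamma'$, strictly if $a$ is random. Also, $\Pi-K$ is antisymmetric.

**Reduction to constant speed.** Integrating Eq. (S7) over $a$ gives $z=2\bar m\,[1-\int\bar m(d\gamma')\Pi]$. Define the positive measure

$$z'(d\gamma)=2\bar m(d\gamma)\Big[1-\int\bar m(d\gamma')K(\gamma,\gamma')\Big].\tag{S10}$$

For any $\bar m$-integrable function $\varphi$, antisymmetry gives

$$\int\varphi\,d(z'-z)=\iint\bar m(d\gamma)\bar m(d\gamma')\,[\varphi(\gamma)-\varphi(\gamma')]\,(\Pi-K)(\gamma,\gamma').\tag{S11}$$

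Thus $z'$ has the same mass $\tilde p$ as $z$, and it is stochastically larger in $\gamma$.

Consider a symmetric walk whose step lengths are exponential with rate $\rho=\gamma+s$, where $\gamma$ is drawn from $z'/\tilde p$. Weight its first descent by $\tilde p^{\,\sigma}$. By Eq. (10), the resulting measure of the champion's label is the minimal nonnegative solution $\bar m$ of Eq. (S10), obtained by iterating from zero. Its mass is $1-\sqrt{1-\tilde p}$. Our $\bar m$ is a solution with the same mass, so the two coincide.

The overshoot of this walk is exponential with rate $\rho$ given the label, and $\rho/\gamma=\rho/(\rho-s)$. Equation (S6) therefore reads $1-s\tilde S=\langle\tilde p^{\,\sigma}e^{sH}\rangle_{z'}$.

The logarithm of the second identity in Eq. (S1) is an equality between Fourier transforms of finite positive measures. The measures are then equal, and we may integrate $e^{sx}$ against them. This yields

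$$-\ln\big[s\tilde S(s)\big]=\sum_{n\ge1}\frac{\tilde p^{\,n}}{2n}\,\langle e^{s|X_n|}\rangle_{z'}.\tag{S12}$$

For deterministic $a$ we have $\Pi=K$ and $z'=z$, so the same formula with $z$ gives $\tilde S_{1d}$. In terms of the original runs at unit speed, it is the busy-period formula

$$s\tilde S_{1d}(s)=\exp\Big[-\sum_{n\ge1}\frac1{2n}\big\langle e^{-s(T_n-|X_n|)}\big\rangle\Big].$$

Finally, $e^{s|x+\ell|}+e^{s|x-\ell|}$ is even and convex in $\ell$. The sign average of $e^{s|X_n|}$ is therefore nondecreasing in each step length. Lengths are stochastically smaller under $z'$ than under $z$, so every term of Eq. (S12) is at most its value for $z$. This proves $\tilde S\ge\tilde S_{1d}$.

If both $\gamma$ and $a$ are random, Eq. (S11) with the strictly decreasing function $\varphi=\rho/\gamma$ shows that the inequality is strict for the term $n=1$.

## IV. Universality holds only for exponential run times

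Fix $d$, and suppose that $S(t)$ does not depend on $W$. We first isolate a single duel. Its duration $D$, for two players of age zero, satisfies

$$\Pr(D>t)=\big\langle G_t\big(\ln(a/a')\big)\big\rangle,\qquad G_t(y)=\Psi\Big(\frac t{1+e^{y}}\Big)\Psi\Big(\frac t{1+e^{-y}}\Big).\tag{S13}$$

Take $W(v)=(1-\eta)\,\delta(v-\epsilon)+\eta\,W_1(v)$, and call the players drawn from $W_1$ fast. Let $\epsilon\to0$, and sort the tournaments by the number of fast players.

- With no fast player, $\Theta$ depends neither on $\epsilon$ nor on $W_1$.
- With one, $\Theta$ tends to the total lifetime of the slow players.
- With two, $\Theta$ tends to that total plus an independent duel duration $D$, with speeds drawn from $W_1$.
- Three or more contribute $O(\eta^3)$ to $\langle e^{-s\Theta}\rangle$, uniformly in $\epsilon$. Indeed, $\Theta_n$ is at least the sum of some $n-1$ lifetimes, so $\langle e^{-s\Theta_n}\rangle\le n\tilde p^{\,n-1}$ for any speeds, and $\tilde p<1$.

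Consequently,

$$1-s\tilde S(s)=C(\eta,s)+\frac{\eta^2}2f''\big((1-\eta)\tilde p\big)\,\langle e^{-sD}\rangle+O(\eta^3),$$

where $C$ does not depend on $W_1$. Comparing two choices of $W_1$ as $\eta\to0$ shows that the law of $D$ is independent of $W_1$.

Now choose $W_1(v)=\frac12\delta(v-1)+\frac12\delta(v-e^y)$, and let $\zeta=\ln|\Omega_x/\Omega'_x|$. The function $G_t$ is even and $\zeta$ is symmetric, so

$$\Pr(D>t)=\tfrac12\langle G_t(\zeta)\rangle+\tfrac12\langle G_t(y+\zeta)\rangle.$$

Thus $\langle G_t(y+\zeta)\rangle$ does not depend on $y$. Letting $y\to\infty$ shows that it equals $\Psi(t)$.

In $d=1$ we have $\zeta=0$, so $G_t\equiv\Psi(t)$. For $d\ge2$, $\zeta$ has a density with Fourier transform

$$\langle e^{i\omega\zeta}\rangle=\left|\frac{\Gamma(\frac d2)\,\Gamma(\frac{1+i\omega}2)}{\sqrt\pi\,\Gamma(\frac{d+i\omega}2)}\right|^2,$$

which never vanishes. By Wiener's theorem [19], the translates of such a density span a dense subspace of $L^1$. The bounded continuous function $G_t-\Psi(t)$ is orthogonal to all of them, so it is again zero.

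In both cases, $\Psi(u)\Psi(u')=\Psi(u+u')$ for all $u,u'>0$. Since $\Psi$ is continuous and $\Psi(0)=1$, the run times are exponential. The opposite implication is Eq. (1), and (v) is proved.

It remains to derive Eq. (12). Up to time $t$, all ages are at most $t$, so eliminations occur at the rate $h_0+O(t)$ under any schedule. Hence $\Pr(\Theta_3\le t)=h_0^2t^2/2+O(t^3)$, and $\Pr(\Theta_n\le t)=O(t^3)$ uniformly in $n\ge4$. The same holds for $\Theta_n^{\rm seq}$, so only $n=2$ contributes to the difference at order $t^2$. With $f_2=1/8$ and $\alpha=a'/(a+a')$,

$$S(t)-S_{\rm seq}(t)=\tfrac18\big\langle\Psi(\alpha t)\Psi((1-\alpha)t)-\Psi(t)\big\rangle+O(t^3)=\tfrac18h_1\langle\alpha(1-\alpha)\rangle\,t^2+o(t^2).$$

At constant speed in $d=1$, $\alpha=1/2$. In $d=3$, $|\Omega_x|$ is uniform on $[0,1]$, and so is the ratio of the smaller to the larger of $a$ and $a'$. The average is then $\int_0^1dr\,r/(1+r)^2=\ln2-1/2$.
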